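\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hL}{\hat L}

\title{Sharp eigenvector tolerance of subspace curvature-scaling\\ high-index saddle dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurate the eigenvectors must be in subspace curvature-scaling high-index saddle dynamics (SCS-HiSD). Suppose that the Hessian has $k$ eigenvalues in $[-L,-\epsilon]$ and the others in $[\mu,L]$. Yin, Zhang, and Zhang proved local convergence at a rate independent of $\epsilon$ when the eigenvector error is $O(\epsilon/L)$. We show that, for fixed $k$, the true tolerance is asymptotic to $\sqrt{k\epsilon/L}$ as $\epsilon/L\to0$. Below any fixed fraction of this threshold, the optimal convergence factor $1-(2-o(1))/\kappa$ of exact eigenvectors is retained as $\kappa=L/\mu\to\infty$. More generally, we obtain a convergence criterion and a worst-case rate that are sharp up to absolute constants. The proofs use the norm induced by the absolute value of the Hessian, in which the worst-case rate for a quadratic energy is exactly an operator norm. The same analysis proves convergence with one LOBPCG step per iteration, assuming only the accuracy of the initial directions, and covers the scheme with additional directions.
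\end{abstract}

\noindent\textbf{Key words.} saddle point, high-index saddle dynamics, ill-conditioned problem, inexact eigenvectors, local convergence, lower bound

\smallskip
\noindent\textbf{AMS subject classifications.} 65K10, 65L20, 65F15

\section{Introduction}
The stationary points of an energy function organize its landscape. Minima represent stable states, index-1 saddle points determine the barriers between them, and saddle points of higher index connect these objects into a solution landscape \cite{pathway}. Since saddle points are unstable under the gradient flow, their computation relies on information about the unstable directions of the Hessian.

Surface-walking methods, such as the dimer method \cite{dimer} and gentlest ascent dynamics \cite{gad}, obtain this information by tracking the lowest Hessian eigenvector. High-index saddle dynamics (HiSD) \cite{hisd} tracks $k$ eigenvectors and reverses the gradient on their span. In computations these directions are only approximate, and they are often updated by a single step of the locally optimal block preconditioned conjugate gradient (LOBPCG) method \cite{lobpcg}. The accuracy that they need is therefore a basic question.

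Luo, Zheng, Cheng, and Zhang \cite{luo} proved local linear convergence of discrete HiSD with exact or sufficiently accurate eigenvectors. Shi, Zhang, Zheng, and Zhu \cite{shi} treated the perturbed and coupled continuous systems, with a subspace error below half the reciprocal of the condition number. Du and Shi \cite{du} showed that one Euler update of the eigenvectors per step suffices for local convergence. For ill-conditioned problems, HiSD has been accelerated by momentum \cite{momentum} and preconditioning \cite{precond}. Recent Newton--BFGS \cite{bfgs} and trust-region \cite{trust} variants can converge superlinearly, and their analyses assume exact eigenpairs or exact spectral subspaces.

The subspace curvature-scaling HiSD (SCS-HiSD) method of Yin, Zhang, and Zhang \cite{scs} divides the step along each unstable direction by the magnitude of its Rayleigh quotient. Let the negative Hessian eigenvalues lie in $[-L,-\epsilon]$ and the positive ones in $[\mu,L]$, and let each direction have error at most $\alpha/\sqrt k$. The main theorem of \cite{scs} gives a convergence rate governed by $\kappa=L/\mu$ instead of $L/\epsilon$. Its hypotheses, however, force $\alpha<2\epsilon/(27L)$, which is most restrictive for the very problems that the method is designed to solve.

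In this paper we find the sharp form of that theorem. Set
\begin{equation}\label{eq:par}
\alpha_*=\sqrt{\frac{k\epsilon}{L+\epsilon}},\qquad
\omega=1-\frac{\alpha^2}{\alpha_*^2},\qquad
\tau=\alpha\sqrt{\frac L\epsilon},\qquad
\nu=(1+2\tau)^2,\qquad
q_*=\min\Big\{\frac1\kappa,\frac{\omega}{\nu^2}\Big\}.
\end{equation}
If $\omega\geqslant C\alpha^2\nu$, then SCS-HiSD with explicit parameters converges locally with factor $1-cq_*$ (Theorem~\ref{thm:range}). Conversely, for $\alpha\leqslant1/2$, no constant parameters guarantee convergence if $\omega\leqslant c\alpha^2\nu$, and none guarantee a factor below $1-Cq_*$ (Theorem~\ref{thm:lower}). Here $c$ and $C$ are absolute constants. For fixed $k$, the tolerance is thus $\alpha_*(1-O(\epsilon/L))$, with the exact leading constant. Below any fixed fraction of $\alpha_*$, the factor $1-(2-o(1))/\kappa$ is attained as $\kappa\to\infty$, and it is optimal. We also treat two cases that are computed but not analyzed in \cite{scs}: the algorithm with one LOBPCG step per iteration (Theorem~\ref{thm:ritz}), and the scheme with additional directions (Theorem~\ref{thm:extra}).

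The Euclidean error can grow substantially before it decays, so we measure the error in the norm induced by the absolute value of the Hessian. This norm was used for HiSD with exact subspaces by Ji, Li, Xu, and Yin \cite{trust}, and the matrix absolute value is a known preconditioner for indefinite systems \cite{absprec}. Our observation is that it is exactly the worst-case norm for eigenvector errors. The underlying sign symmetry is familiar for saddle point matrices \cite{benzi}, and our lower bounds use the standard fact that a matrix family closed under adjoints has joint spectral radius equal to its largest norm; see \cite{jsr} for background. A related square-root accuracy law for deflated conjugate gradients, in the positive definite case, is due to Kahl and Rittich \cite{kahl}.

Section~\ref{sec:method} recalls the method and its assumptions. Section~\ref{sec:linear} studies the linearized iteration, and Section~\ref{sec:local} contains the local convergence analysis. The examples that prove sharpness are given in Section~\ref{sec:sharp}, followed by conclusions in Section~\ref{sec:end}.

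\section{SCS-HiSD method}\label{sec:method}
Let $x^*$ be an index-$k$ saddle point of $E\in\mathcal C^2(\mathbb R^d,\mathbb R)$, where $1\leqslant k<d$. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|z\|_W=(z^\top Wz)^{1/2}$ for $W\succ0$, with the same symbol for the induced operator norm. For a nonsingular symmetric matrix $H$, let $\Pi_+$ and $\Pi_-$ be its positive and negative spectral projectors, and put $J=\Pi_+-\Pi_-$ and $|H|=JH$. We abbreviate
\[
H^{(n)}=\nabla^2E(x^{(n)}),\quad H^*=\nabla^2E(x^*),\quad e^{(n)}=x^{(n)}-x^*,\quad r_n=\|e^{(n)}\|,\quad \|\cdot\|_*=\|\cdot\|_{|H^*|}.
\]

\subsection{Review of SCS-HiSD}
Given orthonormal directions $V^{(n)}=[v_1^{(n)},\dots,v_k^{(n)}]$ and parameters $\beta,\eta>0$, the iteration of \cite{scs} is
\begin{equation}\label{eq:scheme}
x^{(n+1)}=x^{(n)}-\beta A^{(n)}\nabla E(x^{(n)}),\qquad
A^{(n)}=I-V^{(n)}\big(I+Y^{(n)}\big)V^{(n)\top},
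\end{equation}
where $Y^{(n)}=\diag(\eta/|\alpha_i^{(n)}|)$ and $\alpha_i^{(n)}=v_i^{(n)\top}H^{(n)}v_i^{(n)}$. The choice $Y^{(n)}=I$ gives HiSD. Within a single step we omit the superscript and write $P=I-VV^\top$, so that $A=P-VYV^\top$. The following two assumptions are those of \cite{scs}.

\begin{assumption}\label{ass:1}
On the ball $\mathcal B=\{x:\|x-x^*\|<\delta\}$ the following conditions hold.

(a) $\|\nabla^2E(x)-\nabla^2E(y)\|\leqslant M\|x-y\|$.

(b) The eigenvalues $\lambda_1\leqslant\dots\leqslant\lambda_d$ of $\nabla^2E(x)$ lie in $[-L,-\epsilon]$ for $i\leqslant k$ and in $[\mu,L]$ for $i>k$, where $0<\epsilon<\mu<L$.
\end{assumption}

\begin{assumption}\label{ass:2}
For some $\alpha\in[0,1)$ and every $n$, there are orthonormal eigenvectors $U^{(n)}=[u_1^{(n)},\dots,u_k^{(n)}]$ of $H^{(n)}$, belonging to $\lambda_1,\dots,\lambda_k$, such that $\|u_i^{(n)}-v_i^{(n)}\|\leqslant\alpha/\sqrt k$ for all $i$.
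\end{assumption}

\subsection{The known convergence result}
The theorem for inexact eigenvectors in \cite[Section~4.2]{scs} takes $\eta=3\mu/2$ and requires
\begin{equation}\label{eq:old}
\alpha\leqslant\alpha_*/\sqrt2,\qquad \alpha+\kappa(\alpha+2p(\alpha))<2,
\end{equation}
for an explicit polynomial $p(\alpha)\geqslant27\mu\alpha/(2\epsilon)$. The second inequality implies $\alpha<2\epsilon/(27L)$. The convergence radius is at most $\min\{\delta,2\epsilon/(3M)\}$, and the convergence factor tends to $1-2/(\kappa+5)$ as $\alpha\to0$.

\section{Linear stability in the absolute-Hessian norm}\label{sec:linear}
With exact eigenvectors, $A$ equals $J$ times a positive definite matrix. We need this structure only approximately, with the error measured relative to that matrix.

\begin{definition}\label{def:adm}
Let $0<\hmu\leqslant\hL$ and $K\geqslant1$. A symmetric matrix $A$ is \emph{$(\hmu,\hL,K)$-admissible} for $H$ if there are $\xi\in[0,1/2]$ and $G\succ0$ commuting with $J$ such that
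\begin{equation}\label{eq:adm}
-\xi G\preceq A-JG\preceq\xi G,\qquad
\frac{\hmu}{1-\xi}|H|^{-1}\preceq G\preceq\frac{\hL}{1+\xi}|H|^{-1},\qquad
\|G\|\leqslant\frac{K\hmu}{\epsilon}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:linear}
If $A$ is $(\hmu,\hL,K)$-admissible for $H$ and $\beta>0$, then
\[
\|I-\beta AH\|_{|H|}\leqslant\max\{1-\beta\hmu,\ \beta\hL-1\}.
\]
\end{lemma}
\begin{proof}
Let $\tilde A=|H|^{1/2}A|H|^{1/2}$ and $\tilde G=|H|^{1/2}G|H|^{1/2}$. Since
\[
|H|^{1/2}(I-\beta AH)|H|^{-1/2}=(J-\beta\tilde A)J
\]
and $J$ is orthogonal, the required norm is the spectral norm of the symmetric matrix $J-\beta\tilde A$. By \eqref{eq:adm},
\[
\pm(J-\beta\tilde A)\preceq\pm J(I-\beta\tilde G)+\beta\xi\tilde G .
\]
The right-hand side is block diagonal with respect to $\Pi_\pm$. For either sign, its two blocks are restrictions of $I-\beta(1-\xi)\tilde G\preceq(1-\beta\hmu)I$ and $\beta(1+\xi)\tilde G-I\preceq(\beta\hL-1)I$.
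\end{proof}

The next lemma reduces the first condition in \eqref{eq:adm} to two estimates on the directions.

\begin{lemma}\label{lem:split}
Let $A=P-VYV^\top$ with $Y\succ0$, and let $G=\Pi_++\Pi_-VYV^\top\Pi_-$. Suppose that $0\leqslant\xi\leqslant1/2$ and
\begin{equation}\label{eq:split}
\|Pa\|\leqslant\frac\xi3\|V^\top a\|_Y,\qquad
\max\{\|V^\top b\|,\|V^\top b\|_Y\}\leqslant\frac\xi3\|b\|
\end{equation}
for all $a\in\ran\Pi_-$ and $b\in\ran\Pi_+$. Then $G\succ0$ and $-\xi G\preceq A-JG\preceq\xi G$.
\end{lemma}
\begin{proof}
If $V^\top a=0$, then $Pa=0$ and hence $a=0$. Thus $G\succ0$, with $\|a\|_G=\|V^\top a\|_Y$ and $\|b\|_G=\|b\|$. For $g=a+b$,
\[
g^\top(A-JG)g=\|Pa\|^2+2b^\top Pa-\|V^\top b\|^2-\|V^\top b\|_Y^2-2(V^\top a)^\top YV^\top b .
\]
With $\sigma=\xi/3$, its absolute value is at most $2\sigma^2\|g\|_G^2+4\sigma\|a\|_G\|b\|\leqslant(2\sigma^2+2\sigma)\|g\|_G^2\leqslant\xi\|g\|_G^2$.
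\end{proof}

\section{Local convergence analysis}\label{sec:local}
For a general energy, the norm of Lemma~\ref{lem:linear} changes with $x$. The following weighted estimate controls this change without losing a factor of $\kappa$.

\begin{lemma}\label{lem:abs}
If $H$ and $H'$ are symmetric and $|H|,|H'|\succeq\epsilon I$, then
\[
\big\||H|^{-1/2}(|H|-|H'|)\big\|\leqslant2\|H-H'\|/\sqrt\epsilon .
\]
\end{lemma}
\begin{proof}
Let $J'$ be the sign of $H'$, and put $F=H-H'$ and $X=|H|-|H'|-FJ'$. From $H^2-H'^2=HF+FH'$ we obtain the Sylvester equation $|H|X+X|H'|=|H|(JF-FJ')$. Its solution is \cite[Section~VII.2]{bhatia}
\[
X=\int_0^\infty e^{-t|H|}|H|(JF-FJ')e^{-t|H'|}\,\mathrm dt .
\]
For unit vectors $y$ and $z$, the Cauchy--Schwarz inequality gives
\[
|y^\top|H|^{-1/2}Xz|\leqslant2\|F\|\Big(\int_0^\infty\big\||H|^{1/2}e^{-t|H|}y\big\|^2\mathrm dt\int_0^\infty\big\|e^{-t|H'|}z\big\|^2\mathrm dt\Big)^{1/2}\leqslant\frac{\|F\|}{\sqrt\epsilon},
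\]
because the first integral equals $1/2$ and the second is at most $1/(2\epsilon)$. The term $|H|^{-1/2}FJ'$ obeys the same bound.
\end{proof}

Given $\hmu$, $\hL$, and a margin $\gamma\in(0,1/2]$, we always choose
\begin{equation}\label{eq:step}
\beta=\frac{2(1-\gamma)}{\hL+\hmu},\qquad \rho=\big(1-\beta^2\hmu\hL\big)^{1/2}.
\end{equation}
Then $\rho\to(\hL-\hmu)/(\hL+\hmu)$ as $\gamma\to0$. Since $\rho^2=(1-\beta\hmu)^2+2\gamma\beta\hmu$ and $\beta\hL\geqslant1/2$, we have
\begin{equation}\label{eq:rho}
\frac{\hmu}{8\hL}\leqslant\frac{\beta\hmu}4\leqslant\frac{\beta^2\hmu\hL}2\leqslant1-\rho\leqslant(1-\gamma)\beta\hmu .
\end{equation}
All convergence results below follow from one estimate for a single step.

\begin{theorem}\label{thm:step}
Suppose that Assumption~\ref{ass:1}(a) holds and $|\nabla^2E|\succeq\epsilon I$ on $\mathcal B$. Let $x=x^*+e\in\mathcal B$, and let $A$ be $(\hmu,\hL,K)$-admissible for $H=\nabla^2E(x)$. If $\|e\|\leqslant\gamma\epsilon/(20\sqrt KM)$, then $e_+=e-\beta A\nabla E(x)$ satisfies
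\begin{equation}\label{eq:onestep}
\|e_+\|_*\leqslant\rho\|e\|_*,\qquad
\|e_+-e\|\leqslant\frac{5\sqrt K}{\gamma\sqrt\epsilon}\big(\|e\|_*-\|e_+\|_*\big).
\end{equation}
\end{theorem}
\begin{proof}
Assume $e\neq0$, and put $h=\sqrt KM\|e\|/\epsilon\leqslant\gamma/20\leqslant1/40$. Write $\nabla E(x)=g+f$, where $g=He$ and $\|f\|\leqslant M\|e\|^2/2$. Define $D>0$ by $D^2=e^\top|H|Ag=g^\top JAg$. As $\|Jg\|_G=\|g\|_G$, condition \eqref{eq:adm} gives
\begin{equation}\label{eq:D}
D^2\geqslant(1-\xi)\|g\|_G^2\geqslant\hmu\|e\|_{|H|}^2\geqslant\hmu\epsilon\|e\|^2,
\qquad \|g\|_G\leqslant\sqrt2D,\qquad \|f\|_G\leqslant hD/2 .
\end{equation}
It also gives $|y^\top Az|\leqslant(1+\xi)\|y\|_G\|z\|_G$ for all $y,z$, and hence
\begin{equation}\label{eq:Az}
\|Az\|\leqslant\tfrac32\sqrt{K\hmu/\epsilon}\,\|z\|_G,\qquad
\|Az\|_{|H|}^2\leqslant\tfrac32\hL\|z\|_G^2 .
\end{equation}

We first work in the norm of $|H|$. Let $\beta_0=2/(\hL+\hmu)$. Expanding the squares and applying Lemma~\ref{lem:linear} with step $\beta_0$, we find
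\begin{align*}
\|e-\beta Ag\|_{|H|}^2-\|e\|_{|H|}^2
&=(1-\gamma)^2\big(\|e-\beta_0Ag\|_{|H|}^2-\|e\|_{|H|}^2\big)-2\gamma\beta D^2\\
&\leqslant-(1-\rho^2)\|e\|_{|H|}^2-2\gamma\beta D^2 .
\end{align*}
By \eqref{eq:D}, \eqref{eq:Az}, and $\beta\hL\leqslant2$, the remainder $f$ adds at most
\[
2\beta|g^\top JAf|+\beta^2\big(2\|Ag\|_{|H|}\|Af\|_{|H|}+\|Af\|_{|H|}^2\big)
\leqslant\Big(\frac{3}{\sqrt2}+3\sqrt2+\frac{3h}4\Big)h\beta D^2\leqslant7h\beta D^2 .
\]
Therefore
\begin{equation}\label{eq:Hnorm}
\|e_+\|_{|H|}^2-\|e\|_{|H|}^2\leqslant-(1-\rho^2)\|e\|_{|H|}^2-(2\gamma-7h)\beta D^2\leqslant0 .
\end{equation}

We now pass to the fixed norm. For $\Delta=|H|-|H^*|$, Lemma~\ref{lem:abs} yields $|y^\top\Delta z|\leqslant2h\sqrt{\epsilon/K}\,\|y\|_{|H|}\|z\|$. In particular,
\begin{equation}\label{eq:equiv}
(1-2h)\|e\|_{|H|}^2\leqslant\|e\|_*^2\leqslant(1+2h)\|e\|_{|H|}^2 .
\end{equation}
From \eqref{eq:D}--\eqref{eq:Hnorm} we have
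\begin{equation}\label{eq:length}
\|e_+-e\|\leqslant2.2\,\beta\sqrt{K\hmu/\epsilon}\,D,\qquad \|e_++e\|_{|H|}\leqslant2D/\sqrt{\hmu}.
\end{equation}
Replacing $\|\cdot\|_{|H|}$ by $\|\cdot\|_*$ on the left of \eqref{eq:Hnorm} thus costs $|(e_++e)^\top\Delta(e_+-e)|\leqslant9h\beta D^2$. Since $1-\rho^2\leqslant2\beta\hmu$, the same replacement on the right costs at most $4h\beta D^2$, by \eqref{eq:D} and \eqref{eq:equiv}. As $20h\leqslant\gamma$, we conclude that
\[
\|e_+\|_*^2\leqslant\rho^2\|e\|_*^2-\gamma\beta D^2 .
\]
This proves the first claim. It also gives
\[
\gamma\beta\sqrt{\hmu}\,D\|e\|_{|H|}\leqslant\gamma\beta D^2\leqslant2\|e\|_*(\|e\|_*-\|e_+\|_*),
\]
and the second claim follows from \eqref{eq:equiv} and \eqref{eq:length}.
\end{proof}

\subsection{Cases with inexact eigenvectors}
Recall $\omega$, $\tau$, and $\nu$ from \eqref{eq:par}. For $\omega>0$, define
\begin{equation}\label{eq:const}
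\begin{gathered}
\xi=3\alpha\max\Big\{\frac{\eta}{\omega\epsilon},\frac{2L}\eta\Big\}^{1/2},\qquad
\hmu=(1-\xi)\min\Big\{\mu,\frac{\eta}{(2-\omega)\nu}\Big\},\\
\hL=(1+\xi)\max\Big\{L,\frac{\nu\eta}\omega\Big\},\qquad
K=\frac{\epsilon+\eta/\omega}{\hmu}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:frame}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, let $x^{(n)}\in\mathcal B$, $\omega>0$, and $\xi\leqslant1/2$. Then
\begin{equation}\label{eq:rq}
\omega|\lambda_i|\leqslant-\alpha_i\leqslant(2-\omega)|\lambda_i|,\qquad 1\leqslant i\leqslant k,
\end{equation}
and $A^{(n)}$ is $(\hmu,\hL,K)$-admissible for $H^{(n)}$.
\end{lemma}
\begin{proof}
Let $w_i$ be the component of $v_i$ orthogonal to $u_i$, so that $\|w_i\|\leqslant\alpha/\sqrt k$. Then
\[
|\alpha_i-\lambda_i|=|w_i^\top(H-\lambda_iI)w_i|\leqslant(L+|\lambda_i|)\alpha^2/k\leqslant(1-\omega)|\lambda_i|,
\]
which is \eqref{eq:rq}. Together with $|\alpha_i|\leqslant L$, this gives $(\eta/L)I\preceq Y\preceq\eta(\omega\epsilon)^{-1}I$.

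Assumption~\ref{ass:2} implies $\|V-U\|\leqslant\alpha$. The maximum in \eqref{eq:const} is at least $1$, so $\alpha\leqslant\xi/3\leqslant1/6$. For $a\in\ran\Pi_-$ and $b\in\ran\Pi_+$, we have $Pa=P(U-V)U^\top a$ and $V^\top b=(V-U)^\top b$. Hence $\|Pa\|\leqslant\alpha\|a\|$, $\|a\|^2\leqslant2\|V^\top a\|^2$, and $\|V^\top b\|\leqslant\alpha\|b\|$. It follows that
\[
\|Pa\|^2\leqslant\frac{2\alpha^2L}{\eta}\|V^\top a\|_Y^2,\qquad
\|V^\top b\|_Y^2\leqslant\frac{\alpha^2\eta}{\omega\epsilon}\|b\|^2 .
\]
Thus \eqref{eq:split} holds, and Lemma~\ref{lem:split} gives the first condition in \eqref{eq:adm}.

Let $\Lambda=\diag(|\lambda_1|,\dots,|\lambda_k|)$, and put $p=\|\Lambda^{-1/2}U^\top a\|=\|a\|_{|H|^{-1}}$ and $p'=\|\Lambda^{-1/2}V^\top a\|$. Then
\[
|p-p'|\leqslant\alpha\|a\|/\sqrt\epsilon,\qquad \|a\|\leqslant\sqrt L\,\min\{p,\sqrt2p'\},
\]
so $p^2/\nu\leqslant p'^2\leqslant\nu p^2$. With \eqref{eq:rq}, we obtain
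\[
\frac{\eta}{(2-\omega)\nu}\|a\|_{|H|^{-1}}^2\leqslant\|a\|_G^2\leqslant\frac{\nu\eta}{\omega}\|a\|_{|H|^{-1}}^2 .
\]
Since $\mu\|b\|_{|H|^{-1}}^2\leqslant\|b\|_G^2\leqslant L\|b\|_{|H|^{-1}}^2$, the second condition in \eqref{eq:adm} follows. The third follows from $\|G\|\leqslant1+\|Y\|\leqslant K\hmu/\epsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, suppose that $\omega>0$ and $\xi\leqslant1/2$. Define $\beta$ and $\rho$ by \eqref{eq:step} and \eqref{eq:const}. If
\[
r_0<\frac1\Gamma\min\Big\{\delta,\frac{\gamma\epsilon}{20KM}\Big\},\qquad
\Gamma=\max\Big\{1,\frac{3K\alpha L}{\gamma\epsilon}\Big\},
\]
then the iteration \eqref{eq:scheme} satisfies, for all $n\geqslant0$,
\begin{equation}\label{eq:main}
\|e^{(n)}\|_*\leqslant\rho^n\|e^{(0)}\|_*,\qquad r_n\leqslant\Gamma\rho^nr_0 .
\end{equation}
\end{theorem}
\begin{proof}
Suppose that \eqref{eq:main} holds at step $n$. Then Lemma~\ref{lem:frame} and Theorem~\ref{thm:step} apply and give the first inequality at step $n+1$.

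For the second, let $A_0=I-U(I+Y)U^\top$. By \eqref{eq:rq}, the matrix $A_0H$ is symmetric with spectrum in $[\hmu,\hL]$, so $\|I-\beta A_0H\|\leqslant1-\beta\hmu$. Moreover, $\|A\|\leqslant K\hmu/\epsilon$ and $\|A-A_0\|\leqslant2\alpha K\hmu/\epsilon$. By \eqref{eq:equiv},
\[
\|He^{(n)}\|\leqslant\sqrt L\,\|e^{(n)}\|_{|H|}\leqslant1.03\sqrt L\,\|e^{(n)}\|_*\leqslant1.03L\rho^nr_0 .
\]
Consequently,
\[
r_{n+1}\leqslant(1-\beta\hmu)r_n+\frac{\beta K\hmu}{\epsilon}\Big(2.06\,\alpha L\rho^nr_0+\frac M2r_n^2\Big)
\leqslant\Big(1-\beta\hmu+\Big(\frac{2.06}3+\frac1{40}\Big)\gamma\beta\hmu\Big)\Gamma\rho^nr_0 .
\]
The last factor in parentheses is at most $\rho$, by \eqref{eq:rho}.
\end{proof}

Two choices of $\eta$ now give our main result. The first covers the whole range up to absolute constants, and the second gives the optimal constant in the rate.

\begin{theorem}\label{thm:range}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold.

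(a) If $\omega\geqslant648\alpha^2\nu$, then Theorem~\ref{thm:main} applies with $\eta=\min\{18\nu\mu,\ \omega L/(9\nu)\}$ and $\gamma=1/2$, and
\[
\rho\leqslant1-\frac1{432}\min\Big\{\frac1\kappa,\frac\omega{\nu^2}\Big\},\qquad K\leqslant\frac{144\nu}\omega .
\]

(b) If $\omega>0$, $\gamma\in(0,1/5)$, and $\kappa\geqslant12\nu^2/(\omega\gamma^4)$, then Theorem~\ref{thm:main} applies with $\eta=5\nu\mu/\gamma^2$, and
\[
\rho\leqslant1-\frac{2(1-5\gamma)}{\kappa}.
\]
\end{theorem}
\begin{proof}
We use $\alpha^2L=\tau^2\epsilon$ and $\tau^2\leqslant\nu/4$ throughout.

(a) We have $9\alpha^2\eta/(\omega\epsilon)\leqslant\tau^2/\nu\leqslant1/4$ and $18\alpha^2L/\eta\leqslant\max\{\tau^2/\nu,162\alpha^2\nu/\omega\}\leqslant1/4$. Thus $\xi\leqslant1/2$. Further, $\hL\leqslant3L/2$ and
\[
\hmu\geqslant\tfrac12\min\{\mu,\eta/(2\nu)\}=\tfrac12\min\{\mu,\omega L/(18\nu^2)\}\geqslant q_*L/36,
\]
so \eqref{eq:rho} gives the rate. These bounds also give $\eta/\hmu\leqslant36\nu$. Since $\nu\epsilon/L\leqslant2+8\alpha^2\leqslant3$, they give $\epsilon/\hmu\leqslant108\nu/\omega$. The bound on $K$ follows.

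(b) Here $9\alpha^2\eta/(\omega\epsilon)\leqslant45\nu^2/(4\omega\gamma^2\kappa)\leqslant\gamma^2$ and $18\alpha^2L/\eta\leqslant0.9\gamma^2$, so $\xi\leqslant\gamma$. Also $\hmu=(1-\xi)\mu$ and $\hL=(1+\xi)L$. Hence $(1-2\gamma)/\kappa\leqslant\hmu/\hL\leqslant1/\kappa\leqslant\gamma/2$, and \eqref{eq:rho} yields
\[
1-\rho\geqslant\frac{2(1-\gamma)^2\,\hmu/\hL}{(1+\hmu/\hL)^2}\geqslant\frac2\kappa(1-\gamma)^3(1-2\gamma)\geqslant\frac{2(1-5\gamma)}\kappa .\qedhere
\]
\end{proof}

Fix $k$ and $\vartheta<1$, and let $\alpha\leqslant\vartheta\alpha_*$. Then $\omega\geqslant1-\vartheta^2$ and $\nu\leqslant9k$. Part (a) applies once $\epsilon/L$ is small enough and gives a rate independent of $\epsilon$. Part (b) gives the factor $1-(2-o(1))/\kappa$ as $\kappa\to\infty$, uniformly in $\epsilon<\mu$.

Theorem~\ref{thm:main} also contains the range \eqref{eq:old}. There, with $\eta=3\mu/2$, one has $\xi<0.3$, $K\leqslant4$, and $\Gamma\leqslant1/\gamma$. For fixed $\gamma$, the radius then has the same order as in \cite{scs}, with a smaller numerical constant. As an illustration of the gain, take $k=4$, $\epsilon=0.41$, $L=1800$, and $\eta=180$, as in the hardest Rosenbrock example of \cite{scs}. Condition \eqref{eq:old} requires $\alpha<1.7\times10^{-5}$, whereas Theorem~\ref{thm:main} allows $\alpha=7\times10^{-3}$.

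\subsection{Cases with a Rayleigh--Ritz eigensolver}
Assumption~\ref{ass:2} concerns all future iterates. We now replace it by a property of the eigensolver.

\begin{assumption}\label{ass:3}
For every $n\geqslant0$, the matrix $V^{(n)\top}H^{(n)}V^{(n)}$ is diagonal, and
\[
\tr\big(V^{(n+1)\top}H^{(n+1)}V^{(n+1)}\big)\leqslant\tr\big(V^{(n)\top}H^{(n+1)}V^{(n)}\big).
\]
\end{assumption}

By Ky Fan's minimum principle, this holds for a Rayleigh--Ritz step on any trial space containing $\ran V^{(n)}$. In particular, it holds for one LOBPCG step with any preconditioner, after an initial $k\times k$ diagonalization. We measure the accuracy by
\[
\Phi(V,H)=\tr(V^\top HV)-\sum_{i=1}^k\lambda_i(H),\qquad \Phi_n=\Phi(V^{(n)},H^{(n)}).
\]
In this subsection we take $\eta=\mu$, $\hmu=(1-\gamma)\mu$, and $\hL=(1+2\gamma)L$.

\begin{lemma}\label{lem:ritz}
Let $H$ and $H'$ satisfy the spectral bounds of Assumption~\ref{ass:1}(b), and let $V^\top V=I$.

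(a) If $\Theta=V^\top HV$ is diagonal and $\Phi(V,H)\leqslant\gamma^2\epsilon/10$, then $A$ is $(\hmu,\hL,3)$-admissible for $H$.

(b) $\sqrt{\Phi(V,H')}\leqslant\sqrt{\Phi(V,H)}+2\sqrt{k/\mu}\,\|H'-H\|$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi(V,H)$ and $H_\pm=|H|\Pi_\pm$. Expanding the traces gives
\begin{equation}\label{eq:Phi}
\Phi=\|H_+^{1/2}V\|_F^2+\|PH_-^{1/2}\|_F^2,\qquad\text{so that}\qquad \|\Pi_+V\|_F^2\leqslant\Phi/\mu .
\end{equation}
By Cauchy interlacing, the ordered eigenvalues of $\Theta$ are at least $\lambda_1,\dots,\lambda_k$, and those of the compression of $H$ to $\ran P$ are at most $\lambda_{k+1},\dots,\lambda_d$. In each case the differences sum to $\Phi$. Hence
\begin{equation}\label{eq:interlace}
-\Theta\succeq(\epsilon-\Phi)I,\qquad PHP\succeq(\mu-\Phi)P .
\end{equation}

(a) Put $\phi=\gamma^2/10$, so that $\phi/(1-\phi)\leqslant\gamma^2/9$, and let $N=V^\top H_-V$. From \eqref{eq:Phi} and \eqref{eq:interlace},
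\[
-\Theta\preceq N\preceq-\Theta+\Phi I\preceq-\Theta/(1-\phi).
\]
Let $U$ contain orthonormal eigenvectors for the negative eigenvalues, and let $\Lambda=U^\top H_-U$. Then $N=C^\top\Lambda C$ with $C=U^\top V$. As $N\succ0$, the square matrix $C$ is invertible, and $\|V^\top a\|_{N^{-1}}=\|a\|_{|H|^{-1}}$ for $a\in\ran\Pi_-$. Since $Y=-\mu\Theta^{-1}$, we obtain
\[
\mu\|a\|_{|H|^{-1}}^2\leqslant\|V^\top a\|_Y^2\leqslant\frac\mu{1-\phi}\|a\|_{|H|^{-1}}^2,\qquad \|Y\|\leqslant\frac{\mu}{(1-\phi)\epsilon}.
\]
For $b\in\ran\Pi_+$, \eqref{eq:Phi} now gives
\[
\|Pa\|^2\leqslant\Phi\|a\|_{|H|^{-1}}^2\leqslant\phi\|V^\top a\|_Y^2,\qquad
\|V^\top b\|^2\leqslant\phi\|b\|^2,\qquad
\|V^\top b\|_Y^2\leqslant\frac{\phi}{1-\phi}\|b\|^2 .
\]
Thus Lemma~\ref{lem:split} applies with $\xi=\gamma$. The other conditions in \eqref{eq:adm} follow from $(1+\gamma)/(1-\phi)\leqslant1+2\gamma$ and $\|G\|\leqslant\mu/((1-\phi)\epsilon)\leqslant3\hmu/\epsilon$.

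(b) Let $\Phi'=\Phi(V,H')$ and $Z=VV^\top-\Pi_-'$, where $\Pi_\pm'$ belong to $H'$. Then $\Phi'=\tr(H'Z)$, while $\tr(HZ)\leqslant\Phi$ by Ky Fan's principle. The matrix $Z$ has rank at most $2k$, and $\|Z\|_F^2=2\|\Pi_+'V\|_F^2\leqslant2\Phi'/\mu$. Its nuclear norm is therefore at most $2\sqrt{k\Phi'/\mu}$. Hence $\Phi'\leqslant\Phi+2\|H'-H\|\sqrt{k\Phi'/\mu}$, which implies the claim.
\end{proof}

\begin{theorem}\label{thm:ritz}
Let Assumptions~\ref{ass:1} and~\ref{ass:3} hold, with $\eta=\mu$ and with $\beta,\rho$ given by \eqref{eq:step}.

(a) If $\Phi_0\leqslant\dfrac{\gamma^2\epsilon}{40}$ and $\|e^{(0)}\|_*<\sqrt\epsilon\min\Big\{\delta,\dfrac{\gamma^2\epsilon}{120\sqrt kM}\Big\}$, then $\|e^{(n)}\|_*\leqslant\rho^n\|e^{(0)}\|_*$ for all $n$.

(b) If $\Phi_0\leqslant\dfrac{\gamma^2\epsilon^2}{144L}$ and $r_0<\min\Big\{\delta,\dfrac{\gamma\epsilon}{1600\sqrt k\,\kappa^{3/2}M}\Big\}$, then $r_n\leqslant\rho^nr_0$ for all $n$.
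\end{theorem}
\begin{proof}
As long as the iterates lie in $\mathcal B$, Assumption~\ref{ass:3} and Lemma~\ref{lem:ritz}(b) give
\begin{equation}\label{eq:drift}
\sqrt{\Phi_{n+1}}\leqslant\sqrt{\Phi_0}+2M\sqrt{k/\mu}\sum_{j=0}^n\|x^{(j+1)}-x^{(j)}\| .
\end{equation}

(a) Suppose that $\Phi_j\leqslant\gamma^2\epsilon/10$ and $\|e^{(j)}\|_*\leqslant\rho^j\|e^{(0)}\|_*$ for $j\leqslant n$. Since $r_j\leqslant\|e^{(j)}\|_*/\sqrt\epsilon$, Lemma~\ref{lem:ritz}(a) and Theorem~\ref{thm:step} apply at these steps with $K=3$. This gives the error bound at step $n+1$, and in particular $x^{(n+1)}\in\mathcal B$. The second estimate in \eqref{eq:onestep} telescopes, so \eqref{eq:drift} yields
\[
\sqrt{\Phi_{n+1}}\leqslant\gamma\sqrt{\frac\epsilon{40}}+\frac{10\sqrt3\,\gamma\epsilon}{120\sqrt\mu}\leqslant\gamma\sqrt{\frac\epsilon{10}} .
\]

(b) Suppose that $\sqrt{L\Phi_j}\leqslant\gamma\epsilon/6$ and $r_j\leqslant\rho^jr_0$ for $j\leqslant n$. At step $n$, put $R=PHV$. Since $A=P+\mu V\Theta^{-1}V^\top$,
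\[
AH=\big(PHP+\mu VV^\top\big)+\big(RV^\top+\mu V\Theta^{-1}R^\top\big).
\]
By \eqref{eq:interlace}, the first term is symmetric with spectrum in $[\hmu,\hL]$, and $\|A\|\leqslant1.03\mu/\epsilon$. From $R=PH_+V-PH_-V$ and \eqref{eq:Phi}, we get $\|R\|\leqslant\sqrt{2L\Phi_n}$. The second term consists of two off-diagonal blocks, so its norm is at most $1.03(\mu/\epsilon)\|R\|$. Therefore
\[
r_{n+1}\leqslant\Big(1-\beta\hmu+\frac{1.03\beta\mu}{\epsilon}\Big(\sqrt{2L\Phi_n}+\frac{Mr_n}2\Big)\Big)r_n\leqslant(1-\beta\hmu+\gamma\beta\hmu)r_n\leqslant\rho r_n .
\]
By \eqref{eq:rho}, $1-\rho\geqslant1/(32\kappa)$, so the sum in \eqref{eq:drift} is at most $64\kappa r_0$. Hence $\sqrt{L\Phi_{n+1}}\leqslant(1/12+128/1600)\gamma\epsilon\leqslant\gamma\epsilon/6$, which closes the induction.
\end{proof}

The hypothesis on $\Phi_0$ in part (a) has the optimal order, since $\Phi_0=\epsilon$ already permits a vanishing Rayleigh quotient.

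\subsection{Cases with additional directions}
To handle $l$ small positive eigenvalues, the extended scheme of \cite[Section~2.3]{scs} uses $k+l$ orthonormal directions and
\begin{equation}\label{eq:ext}
A=P+VSYV^\top,\qquad S=\diag(-I_k,I_l),\qquad Y=\diag(\eta/|\alpha_i|).
\end{equation}

\begin{theorem}\label{thm:extra}
Let Assumption~\ref{ass:1} hold, except that $\lambda_{k+1},\dots,\lambda_{k+l}$ need only lie in $[\epsilon,L]$. Let Assumption~\ref{ass:2} hold with $k+l$ in place of $k$ and with $\alpha\leqslant\frac18\sqrt{\epsilon/L}$. Take $\eta=\mu$, $\hmu=(1-4\tau)\mu$, and $\hL=(1+4\tau)L$ in \eqref{eq:step} and \eqref{eq:ext}. If $\|e^{(0)}\|_*<\sqrt\epsilon\min\{\delta,\gamma\epsilon/(30M)\}$, then $\|e^{(n)}\|_*\leqslant\rho^n\|e^{(0)}\|_*$ for all $n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:step} and induction, it suffices to show that $A$ is $(\hmu,\hL,2)$-admissible. Let $\Lambda=\diag(|\lambda_1|,\dots,|\lambda_{k+l}|)$ and $G=I-UU^\top+\mu U\Lambda^{-1}U^\top$. Then $G$ commutes with $J$, and
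\[
\mu|H|^{-1}\preceq G\preceq L|H|^{-1},\qquad \kappa^{-1}I\preceq G\preceq(\mu/\epsilon)I .
\]
It remains to verify the first condition in \eqref{eq:adm} with $\xi=4\tau$. Let $g=a+b$ with $a\in\ran U$, $b\perp\ran U$, and $\|g\|_G=1$. As in Lemma~\ref{lem:frame}, $\|Pa\|\leqslant\alpha\|a\|\leqslant\tau\|a\|_G$ and $\|V^\top b\|\leqslant\tau\|b\|$. Thus
\[
\big|\,\|Pg\|^2-\|b\|^2\big|=\big|\,\|Pa\|^2+2b^\top Pa-\|V^\top b\|^2\big|\leqslant\tau+\tau^2 .
\]
The vectors $z=\sqrt\mu\,\Lambda^{-1/2}U^\top g$ and $z'=\sqrt\mu\,\Lambda^{-1/2}V^\top g$ satisfy $\|z\|\leqslant1$ and $\|z'-z\|\leqslant\alpha\sqrt{\kappa\mu/\epsilon}=\tau$. Also $|\alpha_i-\lambda_i|\leqslant2L\alpha^2\leqslant2\tau^2|\lambda_i|$. Since
\[
g^\top Ag=\|Pg\|^2+z'^\top S\diag(|\lambda_i/\alpha_i|)z',\qquad g^\top JGg=\|b\|^2+z^\top Sz,
\]
we obtain, for $\tau\leqslant1/8$,
\[
|g^\top(A-JG)g|\leqslant(\tau+\tau^2)+(2\tau+\tau^2)+\frac{2\tau^2(1+\tau)^2}{1-2\tau^2}\leqslant4\tau .\qedhere
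\]
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}
In this section $E(x)=\frac12x^\top Hx$ and $x^*=0$. The iteration is homogeneous in $x$, so local and global convergence coincide. We first show that the norm used above loses nothing.

\begin{lemma}\label{lem:worst}
Let $V$ satisfy Assumption~\ref{ass:2} with all $\alpha_i\neq0$, and let $Q=I-\beta AH$. Then $-JV$ also satisfies Assumption~\ref{ass:2}. For the iteration that alternates between $V$ and $-JV$, there is $x^{(0)}\neq0$ with $\|x^{(2n)}\|_{|H|}=\|Q\|_{|H|}^{2n}\|x^{(0)}\|_{|H|}$ for all $n$. Moreover,
\begin{equation}\label{eq:test}
\|Q\|_{|H|}\geqslant\Big|1-\beta\,\frac{g^\top JAg}{g^\top|H|^{-1}g}\Big|\qquad\text{for all }g\neq0 .
\end{equation}
\end{lemma}
\begin{proof}
The reflection $-J$ fixes $u_1,\dots,u_k$ and commutes with $H$. It therefore preserves the errors $\|u_i-v_i\|$ and the Rayleigh quotients, and it replaces $A$ by $JAJ$. The matrix $Q'=I-\beta JAJH$ satisfies $|H|Q'=Q^\top|H|$, so it is the adjoint of $Q$ in the inner product of $|H|$. Take for $x^{(0)}$ a leading eigenvector of $Q'Q$. Finally, \eqref{eq:test} is the bound $\|Q\|_{|H|}\geqslant|e^\top|H|Qe|/\|e\|_{|H|}^2$ for $e=H^{-1}g$.
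\end{proof}

Thus the worst-case convergence factor over all sequences of directions is exactly $\sup_V\|I-\beta AH\|_{|H|}$.

Fix $d$, $k$, $\epsilon$, $\mu$, $L$, and $\alpha$. Call the constant parameters $(\beta,\eta)$ \emph{reliable} if \eqref{eq:scheme} is well defined and converges to $0$ for every quadratic energy satisfying Assumption~\ref{ass:1}, every initial point, and every sequence of directions satisfying Assumption~\ref{ass:2}. Let $\varrho$ be the supremum of $\limsup_n r_n^{1/n}$ over all these choices.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\leqslant1/2$. If $(\beta,\eta)$ is reliable, then
\[
\omega>\frac{\alpha^2\nu}{64},\qquad 1-\varrho\leqslant\min\Big\{\frac2{\kappa+1},\ \frac{3840\,\omega}{\nu^2}\Big\}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:worst}, every allowed pair $(H,V)$ has $\|Q\|_{|H|}<1$ and $\|Q\|_{|H|}\leqslant\varrho$. By \eqref{eq:test}, it also has $g^\top JAg>0$ for $g\neq0$.

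\emph{Step 1: exact eigenvectors.} With $V=U$, the matrix $Q$ has the eigenvalue $1-\beta\eta$, and it has the eigenvalue $1-\beta\mu$ or $1-\beta L$ for a suitable $H$. Hence
\begin{equation}\label{eq:exact}
\beta<2/L,\qquad 1-\varrho\leqslant2/(\kappa+1),\qquad 1-\varrho\leqslant\beta\eta .
\end{equation}

\emph{Step 2: rotation towards a stable direction.} Let $H=\diag(-\lambda I_k,\lambda'I_{d-k})$, with the coordinate vectors as eigenvectors $u_i$. Put $y=k^{-1/2}\sum_{i\leqslant k}u_i$ and $z=u_{k+1}$. Let $V=OU$, where $O$ rotates the plane of $y$ and $z$ by an angle $\theta$, and write $s=\sin\theta$ and $c=\cos\theta$. Then
\[
\|v_i-u_i\|=\frac{2\sin(\theta/2)}{\sqrt k},\qquad \alpha_i=-\lambda+\frac{(\lambda+\lambda')s^2}{k}.
\]
Take $2\sin(\theta/2)=\alpha$, so that $s^2=\alpha^2-\alpha^4/4\in[\frac{15}{16}\alpha^2,\frac14]$. Here $Y=\zeta I$ with $\zeta=\eta/|\alpha_1|$. The inequalities $z^\top Az>0>y^\top Ay$ read
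\begin{equation}\label{eq:window}
s^2/c^2<\zeta<c^2/s^2 .
\end{equation}
First take $(\lambda,\lambda')=(\epsilon,L)$. Then $\alpha_i=-\epsilon\omega'$, where $\omega'=1-s^2/\alpha_*^2$. We must have $\omega'>0$, since otherwise some angle in $(0,\theta]$ makes $\alpha_i$ vanish. Thus \eqref{eq:window} gives $\eta<\epsilon\omega'c^2/s^2$. Next take $(\lambda,\lambda')=(L,\mu)$. Then $|\alpha_i|\geqslant L(1-2s^2)$, so $\eta>L(1-2s^2)s^2/c^2$. Since $1-2s^2=c^4-s^4$, these two bounds imply
\[
\omega'>\frac L\epsilon s^4\Big(1-\frac{s^4}{c^4}\Big)\geqslant\frac89\Big(\frac{15}{16}\Big)^2\alpha^2\tau^2>\frac34\alpha^2\tau^2 .
\]
On the other hand, $\omega'-\omega=\alpha^4/(4\alpha_*^2)\leqslant\alpha^2\tau^2/2$. It follows that
\begin{equation}\label{eq:nec}
\omega>\alpha^2\tau^2/4,\qquad \omega'<3\omega,\qquad \eta<4\omega L/\tau^2 .
\end{equation}

\emph{Step 3: rotation within the unstable subspace.} Let $k\geqslant2$ and $j=\lfloor k/2\rfloor$. Choose $\lambda_i=-L$ for $i\leqslant j$ and $\lambda_i=-\epsilon$ for $j<i\leqslant k$. Put
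\[
y=j^{-1/2}\sum_{i\leqslant j}u_i,\qquad z=(k-j)^{-1/2}\sum_{j<i\leqslant k}u_i,
\]
and let $V=OU$, where $O$ rotates this plane by the angle $\theta$ with $2\sin(\theta/2)=\alpha\sqrt{j/k}$. Assumption~\ref{ass:2} holds, and $\alpha^2/4\leqslant s^2\leqslant1/8$. The Rayleigh quotients take the two values
\begin{equation}\label{eq:two}
-\alpha_1=L-\frac{(L-\epsilon)s^2}{j},\qquad -\alpha_k=\epsilon+\frac{(L-\epsilon)s^2}{k-j}.
\end{equation}
The vector $g=cy+sz=j^{-1/2}\sum_{i\leqslant j}v_i$ satisfies
\[
g^\top JAg=\frac\eta{|\alpha_1|}\leqslant\frac{8\eta}{7L},\qquad g^\top|H|^{-1}g\geqslant\frac{s^2}\epsilon\geqslant\frac{\tau^2}{4L}.
\]
By \eqref{eq:test}, $1-\varrho\leqslant5\beta\eta/\tau^2$. For $k=1$ this bound follows from \eqref{eq:exact}, because $\omega>0$ forces $\tau<1$.

Combining it with \eqref{eq:exact} and \eqref{eq:nec}, we obtain
\[
1-\varrho\leqslant\frac{6\beta\eta}{1+\tau^2}\leqslant\frac{48\,\omega}{\tau^2(1+\tau^2)} .
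\]
If $\tau\geqslant1/2$, then $\nu\leqslant16\tau^2$ and $\nu\leqslant5(1+\tau^2)$, and both claims follow. If $\tau<1/2$, then $\omega>1/2$ and $\nu<4$, and both claims follow directly from \eqref{eq:exact} and $\alpha\leqslant1/2$.
\end{proof}

The restriction $\alpha\leqslant1/2$ is harmless: applying the theorem at $\alpha=1/2$ shows that no larger error is tolerated when $L/\epsilon\geqslant256$. Near $\alpha=\alpha_*$, the quantity $\alpha^2\nu$ has the order $k^2\epsilon/L$. When this is small, Theorems~\ref{thm:range} and~\ref{thm:lower} therefore locate the supremum of the errors that admit reliable parameters at
\[
\sqrt{\frac{k\epsilon}{L+\epsilon}}\,\Big(1-\Theta\Big(\frac{k^2\epsilon}L\Big)\Big).
\]

The example of Step 3 also shows that the factor $\Gamma$ in Theorem~\ref{thm:main} is needed.

\begin{proposition}\label{prop:growth}
Let $k\geqslant2$ and $0<\alpha\leqslant1/2$. For the energy and the fixed directions of Step~3, an estimate $r_n\leqslant\Gamma\rho^nr_0$ with $\rho<1$ can hold for all $n$ and all initial points only if
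\[
\Gamma\geqslant\frac{1-\rho}{\beta\eta}\cdot\frac{\alpha(L-\epsilon)}{3\epsilon}.
\]
\end{proposition}
\begin{proof}
Start from $x^{(0)}=y$. Summing the geometric series gives $\beta\sum_nx^{(n)}=H^{-1}A^{-1}y$, so $\|H^{-1}A^{-1}y\|\leqslant\beta\Gamma/(1-\rho)$. The vectors $cy+sz$ and $cz-sy$ are eigenvectors of $A$ with eigenvalues $-\eta/|\alpha_1|$ and $-\eta/|\alpha_k|$. By \eqref{eq:two},
\[
z^\top H^{-1}A^{-1}y=\frac{sc\,(|\alpha_1|-|\alpha_k|)}{\epsilon\eta}\geqslant\frac\alpha2\sqrt{\frac78}\cdot\frac{3(L-\epsilon)}{4\epsilon\eta}\geqslant\frac{\alpha(L-\epsilon)}{3\epsilon\eta}.\qedhere
\]
\end{proof}

For the parameters of Theorem~\ref{thm:main}, \eqref{eq:rho} gives $(1-\rho)/(\beta\eta)\geqslant1/(4K)$. For bounded $K$, fixed $\gamma$, and $k\geqslant2$, the order $1+\alpha L/\epsilon$ of $\Gamma$ is thus optimal. This explains why a Euclidean contraction argument stops at $\alpha=O(\epsilon/L)$.

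\begin{remark}
In computations, \cite{scs} replaces $|\alpha_i|$ by $\max\{|\alpha_i|,\varepsilon\}$. This safeguard is inactive in Theorem~\ref{thm:main} if $\varepsilon\leqslant\omega\epsilon$. A larger safeguard may move the threshold, but it cannot remove the square root. Indeed, let $Y=\diag(\psi(\alpha_i))$ for any positive function $\psi$, and let $\epsilon\leqslant L/2$ and $0<\alpha\leqslant1/2$. In Step~2, take $\lambda'=\mu$ and $\lambda=(\epsilon+\mu s^2/k)/(1-s^2/k)\in[\epsilon,L]$, so that $\alpha_i=-\epsilon$. Reliability and \eqref{eq:window} force $\psi(-\epsilon)<1/s^2$. Exact eigenvectors with $\lambda=\epsilon$ then give $1-\varrho\leqslant\beta\epsilon\psi(-\epsilon)\leqslant3\epsilon/(L\alpha^2)$. For fixed $L$, a rate independent of $\epsilon$ thus requires $\alpha=O(\sqrt\epsilon)$.
\end{remark}

\begin{remark}
For unscaled HiSD the tolerance does not depend on the condition number at all. Let $A=I-2VV^\top$ and $\|VV^\top-UU^\top\|\leqslant\alpha<1/\sqrt2$, and put $c_0=1-2\alpha^2$. For $g=a+b$ as in Lemma~\ref{lem:split},
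\[
g^\top JAg=\|g\|^2-2\|Pa\|^2-2\|V^\top b\|^2\geqslant c_0\|g\|^2,\qquad \|Ag\|_{|H|}^2\leqslant L\|g\|^2 .
\]
Hence $\beta=c_0/L$ gives $\|I-\beta AH\|_{|H|}^2\leqslant1-c_0^2\epsilon/L$. Since $\|A\|=1$ and $|\nabla^2E|$ is continuous, local linear convergence follows for every energy satisfying Assumption~\ref{ass:1}. The value $1/\sqrt2$ is sharp, because the rotation of Step~2 with $\theta=\pi/4$ has $z^\top Az=0$, and the proof of Lemma~\ref{lem:worst} applies. For comparison, the condition for the continuous system in \cite{shi} is $\alpha<\epsilon/(2L)$ in our notation.
\end{remark}

\section{Conclusions}\label{sec:end}
We have determined the eigenvector accuracy required by SCS-HiSD. For fixed index, the tolerance is $\sqrt{k\epsilon/L}$ to leading order, in place of the previously known order $\epsilon/L$. The best worst-case convergence factor is $1-\Theta(\min\{1/\kappa,\omega/\nu^2\})$ whenever $\omega\geqslant648\alpha^2\nu$, and convergence cannot be guaranteed when $\alpha\leqslant1/2$ and $\omega\leqslant\alpha^2\nu/64$. With a Rayleigh--Ritz eigensolver, accuracy is needed only at the initial step. A tolerance of square-root order also suffices for the scheme with additional directions.

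The absolute constants have not been optimized, and the lower bounds concern constant parameters and worst-case errors. We do not claim that the convergence radii are optimal in their dependence on $K$, $k$, or $\kappa$. The corresponding tolerances for momentum and quasi-Newton variants are not addressed here.

\end{document}
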